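\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Om}{\Omega_{\{i\}}}

\keywords{Powerful $p$-groups, omega subgroups, power map}
\subjclass{20D15}

\begin{document}

\title{A short proof of a characterization of powerful $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Klopsch and Snopce, Gonz\'alez-S\'anchez and Zugadi-Reizabal showed that for $p\geq 5$ a finite $p$-group $G$ is powerful exactly when $d(G)=\log_p|\Omega_1(G)|$. We obtain both implications of this theorem, and of its general form for higher powers and commutators, from one induction on the order of the group. The tools are the Hall--Petrescu formula and the three subgroup lemma. No theory of regular, powerful or potent groups is used.
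\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. Following Lubotzky and Mann \cite{LuMa}, a finite $p$-group $G$ is called powerful when $G/G^p$ is abelian. While studying uniform pro-$p$ groups, Klopsch and Snopce \cite{KS} asked whether this property can be detected by comparing the number of generators of $G$ with the order of $\Omega_1(G)$. Gonz\'alez-S\'anchez and Zugadi-Reizabal \cite{GZ} found counterexamples for $p=3$ and settled the other odd primes as follows.

\begin{thmA}
For $p\geq 5$, a finite $p$-group $G$ is powerful if and only if $d(G)=\log_p|\Omega_1(G)|$.
\end{thmA}

They derived it from the next result, which fails in the excluded case $k=p-1$, $i=1$ by \cite[Example 1]{GZ}.

\begin{thmB}
Suppose that $p$ is odd and that $i,k$ are positive integers with $k\leq p-2$, or with $k=p-1$ and $i\geq 2$. A finite $p$-group $G$ satisfies $\gamma_k(G)\leq G^{p^i}$ if and only if $|G:G^{p^i}\gamma_k(G)|=|\Om(G)|$.
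\end{thmB}

In \cite{GZ} the two implications have different sources. The ``only if'' part is quoted from work on powerful and potent groups by Wilson \cite{Wil}, H\'ethelyi and L\'evai \cite{HL}, and Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{GJ}; for powerful groups see also the short proofs of Fern\'andez-Alcober \cite{Fe} and Mazur \cite{Ma}. The ``if'' part uses the $\omega$-maximal groups and interchangeable words of Gonz\'alez-S\'anchez and Klopsch \cite{GK}, the power-commutator congruences of \cite{FGJ}, and Hall's theory of regular groups. When $k=p-1$ it needs a second word and Bannuscher's generalization of regularity \cite{Ba}.

Here we prove the following statement directly. Both implications of Theorems A and B follow from it in a few lines.

\begin{thmC}
With $p$, $i$ and $k$ as in Theorem B, let $G$ be a finite $p$-group and put $w(G)=G^{p^i}\gamma_k(G)^p\gamma_{k+1}(G)$.
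\begin{enumerate}
\item[(a)] We have $|\Om(G)|\geq |G:w(G)|$.
\item[(b)] If $w(G)=G^{p^i}$, then $\Om(G)$ is a subgroup of order $|G:w(G)|$.
\end{enumerate}
\end{thmC}

The induction passes from $G$ to the kernel $C$ of a commutator pairing. This device is due to Thompson \cite{Th}, and we use it in the form found in the proof of \cite[Theorem 3.3]{GK}. It has led to inequalities like (a) in \cite{La,Go,GK,GZ}, and more recently in \cite{AZG}. The idea of deducing Theorem B from such an inequality for a subgroup slightly smaller than $G^{p^i}\gamma_k(G)$ belongs to \cite{GZ}, and our $w$ is a variant of the second word used there.

The simplification comes from observing that the pairing turns $[x^{p^i},y]$ into an \emph{alternating bilinear form}. Skew-symmetry then moves a power from one side of a commutator to the other without calculation. It also shows that, in case (b), no solution of $x^{p^i}=1$ is lost in passing to $C$. So the induction that gives the lower bound also gives the exact count, and no separate theory is required for the ``only if'' part.

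Section 2 contains the commutator facts we need and a lemma on the power map. The three theorems are proved in Section 3.

\textit{Notation}: We write $\Om(G)=\{x\in G\mid x^{p^i}=1\}$, $\Omega_i(G)=\langle\Om(G)\rangle$ and $G^n=\langle x^n\mid x\in G\rangle$. Commutators are left normed, with $[x,y]=x^{-1}x^y$, and $[M,{}_jN]=[M,N,\ldots,N]$ has $j$ entries $N$. The terms of the lower central series are $\gamma_j(G)$, and $G'=\gamma_2(G)$. The minimal number of generators is $d(G)=\log_p|G:G^pG'|$.

\section{Commutators and the power map}

From now on $p$ is odd, $G$ is a finite $p$-group and $q=p^i$. The hypothesis on $i$ and $k$ says precisely that $1\leq k<p$ and $k+1<q$.

The Hall--Petrescu formula \cite[Chap.~III, Satz 9.4]{Hu} states that, for $x,y$ in any group $H$, there are $c_j\in\gamma_j(H)$ such that
$$x^qy^q=(xy)^q\,c_2^{\binom q2}c_3^{\binom q3}\cdots c_q^{\binom qq}.$$
Since $q$ divides $\binom qj$ for $2\leq j\leq k$, and $p$ divides $\binom q{k+1}$, we get
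\begin{equation}\label{hall}
(xy)^q\equiv x^qy^q \pmod{(H')^q\,\gamma_{k+1}(H)^p\,\gamma_{k+2}(H)}.
\end{equation}

We recall two standard facts about normal subgroups $M$ and $N$ of $G$. The three subgroup lemma gives $[M,\gamma_{j+1}(N)]\leq [M,\gamma_j(N),N]\,[M,N,\gamma_j(N)]$, so $[M,\gamma_j(N)]\leq[M,{}_jN]$ by induction on $j$. With $M=G$ this yields
\begin{equation}\label{three}
[\gamma_j(N),G]\leq[\gamma_j(G),N].
\end{equation}
Next, if $M\neq 1$, then $M$ has a subgroup of index $p$ that is normal in $G$, and any such subgroup contains $M^p[M,G]$. Applying this in $G/N$, we see that
\begin{equation}\label{nak}
M\leq N\,M^p[M,G]\quad\text{implies}\quad M\leq N.
\end{equation}

Our only lemma is a routine consequence of \eqref{hall}.

\begin{lem}\label{power}
If $w(G)$ is central in $G$, then $x\mapsto x^q$ is an endomorphism of $G$.
\end{lem}

\begin{proof}
We may assume that $G$ is not abelian. The hypothesis passes to subgroups, so by induction the conclusion holds in every proper subgroup. For $x,y\in G$, the proper subgroup $\langle x\rangle G'$ contains $x$ and $x^y$, whence
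$$[x,y]^q=(x^{-1}x^y)^q=x^{-q}(x^y)^q=[x^q,y]=1.$$
As the conclusion holds in $G'$, it follows that $(G')^q=1$. Moreover $\gamma_{k+1}(G)$ is central, so $[a,x]^p=[a^p,x]=1$ for $a\in\gamma_k(G)$ and $x\in G$. Thus $\gamma_{k+1}(G)^p=\gamma_{k+2}(G)=1$, and \eqref{hall} completes the proof.
\end{proof}

\section{Proof of the characterization}

\begin{proof}[Proof of Theorem C]
We use induction on $|G|$. Put $W=w(G)$ and $V=[W,G]$. By Lemma \ref{power} applied to $G/V$,
\begin{equation}\label{hom}
(xy)^q\equiv x^qy^q\pmod V\qquad\text{for all }x,y\in G.
\end{equation}
If $V=1$, then $\Om(G)$ is the kernel of an endomorphism with image $G^q\leq W$, and both assertions follow.

Otherwise choose $L\leq V$ of index $p$ and normal in $G$. Since $V/L$ is central in $G/L$, the pairing
$$W\times G\longrightarrow V/L,\qquad \beta(a,x)=[a,x]L,$$
is a homomorphism in each variable, and it is non-trivial because $[W,G]\nleq L$. Its kernels are
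$$D=\{a\in W\mid [a,G]\leq L\},\qquad C=\{x\in G\mid [W,x]\leq L\}.$$
The groups $W/D$ and $G/C$ are non-zero dual vector spaces over $\mathbb F_p$. Hence $V\leq D\leq W\leq G^pG'\leq C<G$ and
\begin{equation}\label{index}
|C:D|=|G:W|.
\end{equation}

By \eqref{hom} and $V\leq D$, the map $(x,y)\mapsto\beta(x^q,y)$ is also a homomorphism in each variable. It is trivial when $x=y$, so expanding $\beta((xy)^q,xy)=1$ gives $\beta(x^q,y)=\beta(y^q,x)^{-1}$. Therefore
\begin{equation}\label{skew}
x^q\in D\quad\text{if and only if}\quad [G^q,x]\leq L.
\end{equation}

(a) We claim that $w(C)\leq D$. We have $C^q\leq D$ by \eqref{skew}. Also $\gamma_{k+1}(C)\leq D$, because \eqref{three} gives $[\gamma_{k+1}(C),G]\leq[W,C]\leq L$. For $i=1$, the case needed in Theorem A, this already proves the claim.

For $i\geq 2$ there remains the factor $\gamma_k(C)^p$. If $a\in\gamma_k(G)$ and $x\in G$, then $[a,x,a]$ lies in $V$, which is central of order $p$ modulo $L$. As $p$ is odd,
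$$[a^p,x]\equiv[a,x]^p[a,x,a]^{\binom p2}\equiv[a,x]^p\pmod L.$$
Taking $x\in C$, and noting that $W/L$ is abelian since $W\leq C$, we obtain $[\gamma_k(G),C]^p\leq L$. So $[\gamma_k(C),G]^p\leq L$ by \eqref{three}. The same congruence with $a\in\gamma_k(C)$ and $x\in G$ now shows that $a^p\in D$, and the claim is proved.

By induction and \eqref{index},
$$|\Om(G)|\geq|\Om(C)|\geq|C:w(C)|\geq|C:D|=|G:W|.$$

(b) Suppose that $W=G^q$. Then \eqref{skew} says that $x^q\in D$ if and only if $x\in C$. In particular $\Om(G)=\Om(C)$. By \eqref{hom}, every element of $W$ is a $q$-th power modulo $V$, so we also get $D\leq C^qV$.

To remove $V$, take $x,y\in G$ and put $H=\langle x\rangle G'$. Since $H/G'$ is cyclic, $H'=[G',H]$, and so $\gamma_j(H)\leq\gamma_{j+1}(G)$ for $j\geq2$. In particular $\gamma_{k+1}(H)\leq V$. As $G'\leq C$, applying \eqref{hall} to $x^{-1},x^y\in H$ gives
$$[x^q,y]=x^{-q}(x^y)^q\equiv[x,y]^q\equiv1\pmod{C^q\,V^p[V,G]}.$$
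The elements $[x^q,y]$ generate $V=[G^q,G]$ as a normal subgroup, so $V\leq C^q$ by \eqref{nak}.

Thus $D\leq C^q\leq w(C)\leq D$, and $C$ satisfies the hypothesis of (b). By induction, $\Om(G)=\Om(C)$ is a subgroup of order $|C:D|=|G:W|$.
\end{proof}

We can now read off the two theorems of \cite{GZ}.

\begin{proof}[Proof of Theorem B]
If $\gamma_k(G)\leq G^q$, then $w(G)=G^q=G^q\gamma_k(G)$, and Theorem C(b) gives the required equality. For the converse it is enough to assume that $|\Om(G)|\leq|G:G^q\gamma_k(G)|$. Since $w(G)\leq G^q\gamma_k(G)$, Theorem C(a) forces these two subgroups to coincide. Hence
$$\gamma_k(G)\leq G^q\,\gamma_k(G)^p[\gamma_k(G),G],$$
and $\gamma_k(G)\leq G^q$ by \eqref{nak}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $p\geq5$, we may take $k=2$ and $i=1$. If $G$ is powerful, then by Theorem C(b) the set $\Omega_{\{1\}}(G)$ is a subgroup of order $|G:G^p|=p^{d(G)}$, and so it equals $\Omega_1(G)$. Conversely, if $|\Omega_1(G)|=p^{d(G)}$, then $|\Omega_{\{1\}}(G)|\leq|G:G^pG'|$, and the preceding proof gives $G'\leq G^p$.
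\end{proof}

\end{document}
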